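\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K^+}
\newcommand{\scri}{\mathscr I^+}
\newcommand{\pa}{\partial}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\hB}{\widehat\Box}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}
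\newcommand{\rad}{\mathrm{rad}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\newcommand{\sN}{\mathsf N}
\newcommand{\EE}{\mathbb E}

\title[Complete expansions for large semilinear waves]{Complete Asymptotic Expansions for Large Semilinear Waves on Asymptotically Flat Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\Box_g\phi=a\phi^p$, $p\ge3$, on stationary asymptotically flat spacetimes of dimension $3+1$. Looi and Xiong found the leading late-time term of solutions that are known to decay at the sharp rate. We prove that a solution has an expansion to all orders, jointly in all asymptotic regimes, once $r\phi$ decays conormally at any positive rate. On compact sets the cubic tail is $2c_0\mathfrak t^{-2}+c_1\mathfrak t^{-3}+\mathcal O(\mathfrak t^{-4+})$, where $\mathfrak t$ is harmonic time. For the defocusing cubic equation we remove the decay hypothesis. The expansion holds for data of any size, and the metric may have trapping, provided its resolvent loses less than one derivative. In this setting $c_0\ne0$ for an open and dense set of data.
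\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the late-time behavior of semilinear waves on a stationary, asymptotically flat spacetime. Let $u=t_*$ be a time function that behaves like retarded time for large $r=|x|$. For a cubic nonlinearity, Looi and Xiong \cite{LX} proved that
\begin{equation}\label{LX}
\phi=2c_0u^{-2}+\mathcal O(u^{-3+})
\end{equation}
on compact spatial sets, and they found the leading term in the other asymptotic regimes. Their proof starts from the sharp bound $|\phi|\lesssim\langle u+2r\rangle^{-1}\ju^{-1}$ and its differentiated versions. For compactly supported data they quote this bound from works that treat the cubic equation with small data \cite{Looi,Toh}. They also ask whether $c_0\neq0$ generically. Our aim is to continue \eqref{LX} to all orders, to prove it for large data with no a priori bound, and to settle the question of genericity in that setting.

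Write $X=\overline{\R^3}$ for the radial compactification and $\rho=r^{-1}$ near $\pa X$. Our sign convention is $\Box=\pa_t^2-\Delta$ on Minkowski space, so that $a<0$ is defocusing.

\begin{problem}[Initial value problem]
Let $g$ be stationary and asymptotically flat with mass $m$ (Definition~\ref{def:metric}), and let $p\ge3$ be an integer. Consider real solutions of
\begin{equation}\label{IVP}
\Box_g\phi=a(u,x)\phi^p,\qquad(\phi,\pa_u\phi)|_{u=0}=(\phi_0,\phi_1)\in\rho\,\CI(X)\times\rho\,\CI(X).
\end{equation}
The coefficient is a symbol: for each $k$, $\ju^k\pa_u^ka$ is bounded in $\CI(X)$. We call $a$ \emph{classical} if it is smooth in $(u^{-1},x)\in[0,1]\times X$.
\end{problem}

There are three asymptotic regimes. They are null infinity $\scri$ ($r\to\infty$ at fixed $u$), timelike infinity $I^+$ ($u\to\infty$ at fixed $x/u$), and $\cK$ ($u\to\infty$ at fixed $x$). These are boundary faces of the resolved spacetime $M_+$ of \cite{Hin,LX}. The radiation field is $\phi_\rad=r\phi|_{\scri}$.

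The first two theorems assume only that, for some $\kappa>0$,
\begin{equation}\label{D}
|(\ju\pa_u)^k(\jr\pa_x)^\alpha\phi|\le C_{k\alpha}\jr^{-1}\ju^{-\kappa}\qquad\text{for all }k,\alpha.
\end{equation}
Of the metric they require only the zero-energy condition \eqref{Z} below. This holds for every metric that is spectrally admissible in the sense of \cite{Hin,LX}, and also whenever $\pa_u$ is timelike.

\begin{theorem}[Complete expansion]\label{thm:phg}
Assume \eqref{Z}. Let $a$ be classical, and let $\phi$ be a global solution of \eqref{IVP} satisfying \eqref{D}. Then $\jr\phi$ is smooth at $\scri$ and jointly polyhomogeneous at $I^+$ and $\cK$, with integer exponents. In particular,
\[
\phi\sim\sum_{j\ge2}\sum_{k\le k_j}u^{-j}(\log u)^k\phi_{jk}(x)\quad\text{on compact sets},\qquad
\phi_\rad\sim\sum_{j\ge1}\sum_{k\le k'_j}u^{-j}(\log u)^k\psi_{jk}(\omega).
\]
Both expansions may be differentiated term by term.
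\end{theorem}

The first terms are best expressed in \emph{harmonic time} $\mathfrak t=u+\mathfrak h(x)$. It is defined by $\Box_g\mathfrak t=0$ and $\mathfrak h=r+2m\log r+\mathcal O(r^{-1+})$. Write $\phi_0=e_1\rho+e_2\rho^2+\cdots$, $\phi_1=d_1\rho+\cdots$ and $\tilde g=r^2g^{00}|_{\pa X}$. Put $a_0=a|_{\pa X}$ if $p=3$, and $a_0=0$ if $p\ge4$. The constant of \cite{LX} is
\begin{equation}\label{c0}
c_0=\frac1{4\pi}\int_{\Sp}\Big(\int_0^\infty a_0\phi_\rad^3\,du-2e_2-\tilde gd_1\Big)d\omega .
\end{equation}

\begin{theorem}[The first two terms]\label{thm:two}
Assume \eqref{Z}. Let $a$ be any symbol, and let $\phi$ be a global solution of \eqref{IVP} satisfying \eqref{D}.
\begin{enumerate}
\item There are $c_1,\beta_0\in\R$ and $\beta_1\in\R^3$ such that
\begin{align}
\phi&=2c_0u^{-2}+\big(c_1-4c_0\mathfrak h(x)\big)u^{-3}+\mathcal O(u^{-4+})\quad\text{on compact sets},\label{twoK}\\
\phi_\rad&=c_0u^{-1}-2mc_0u^{-2}\log u+(\beta_0+\beta_1\cdot\omega)u^{-2}+\mathcal O(u^{-3+}).\label{twoI}
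\end{align}
\item Unless $\jr\phi=\mathcal O(u^{-\infty})$, there are $n\ge2$ and a homogeneous polynomial $\Pi\not\equiv0$ of degree $n-2$, solving the flat wave equation, with the following properties. The leading term of $\phi$ at $I^+$ is $\Pi(t,x)(t^2-r^2)^{1-n}$, where $t=u+r$. On compact sets,
\begin{equation}\label{twon}
\phi=\Pi(1,0)\,\mathfrak t^{-n}+H(x)u^{-n-1}+\mathcal O(u^{-n-2+}),\qquad\Box_gH=0 .
\end{equation}
\end{enumerate}
The remainder estimates persist under $u\pa_u$ and spatial or angular derivatives.
\end{theorem}

Thus the remainder in \eqref{LX} is $\mathcal O(u^{-3})$, and this is optimal when $c_0\neq0$. At null infinity a logarithm does occur at second order if $mc_0\ne0$. For $p\ge4$ and compactly supported data we have $c_0=0$, and \eqref{twon} gives the term following the $u^{-3}$ tail found in \cite{LX}.

To remove \eqref{D} we need information at high frequency. For $\operatorname{Im}\sigma>0$, let $\hB(\sigma)^{-1}$ be the Fourier--Laplace transform in $u$ of the forward solution operator.

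\begin{definition}\label{def:mild}
The metric is \emph{mildly trapping} if $\pa_u$ is timelike and there is $\theta\in(0,1]$ such that, for all $\chi\in\mathcal C_c^\infty(\R^3)$,
\begin{equation}\label{R}
\|\chi\hB(\sigma)^{-1}\chi\|_{L^2\to L^2}\le C_\chi\langle\sigma\rangle^{-\theta},\qquad0<\operatorname{Im}\sigma<1 .
\end{equation}
\end{definition}

This is the cutoff form of the high-energy bound in the definition of spectral admissibility, with a loss of $1-\theta<1$ derivatives. Nontrapping metrics satisfy it with $\theta=1$ \cite{MST}. Normally hyperbolic trapping costs a logarithm \cite{NZ}, and the finitely degenerate trapping of \cite{CW,CM} costs less than one derivative.

\begin{theorem}[Large data and genericity]\label{thm:large}
Let $g$ be mildly trapping and let $p=3$.
\begin{enumerate}
\item For any symbol $a$, a global solution satisfies \eqref{D} if and only if $\sup_x\jr|\phi(u,x)|\to0$ as $u\to\infty$.
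\item Let $a\in\CI(X)$ be independent of $u$ and negative on $X$. Then every solution of \eqref{IVP} is global and satisfies \eqref{D}. Hence the conclusions of Theorems~\ref{thm:phg} and~\ref{thm:two} hold for all data.
\item In the setting of \textup{(2)}, $c_0$ is a continuous function of the data and is real analytic on each affine line. The set $\{c_0\ne0\}$ is open and dense, both in $(\rho\,\CI(X))^2$ and in $(\mathcal C_c^\infty(\R^3))^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
One cannot take $\kappa=0$ in \eqref{D}, or drop the sign condition in (2). On Minkowski space with $u=t-\sqrt{1+r^2}$, the function $\sqrt2/t$ solves $\Box\phi=\phi^3$ and satisfies \eqref{D} with $\kappa=0$. We have not been able to decide whether (2) survives a loss of one derivative or more in \eqref{R}. As in \cite{LX}, our spacetimes have no horizon.
\end{remark}

The proofs have two parts. The expansions come from inverting, in turn, the stationary operator at $\cK$ and the flat wave operator at $I^+$. After a conformal inversion, the latter step is a Taylor expansion. For large data, no global Morawetz inequality is available. We show instead that every invariant probability measure generated by the time translates of a solution is concentrated at zero. Weighted energy estimates then turn this qualitative fact into \eqref{D}.

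\subsection{Related work}
The closest works are \cite{LX} and Hintz's sharp Price law \cite{Hin}, on which it is based. Luk and Oh \cite{LO} obtain the leading tail for a much larger class of equations, assuming weak decay, and announce genericity results in a companion paper. Gajic and Kehrberger \cite{GK} derive nonlinear tails on black hole backgrounds, also from a decay assumption. Large defocusing solutions have been treated on explicit backgrounds, for instance in \cite{BS} on Minkowski space. On Schwarzschild, Mei, Wei and Yang \cite{MWY} prove sharp upper bounds for large data and find the leading coefficient in spherical symmetry.

Complete expansions for linear waves on asymptotically Minkowski spaces, where there is no face $\cK$, are due to Baskin, Vasy and Wunsch \cite{BVW}. The use of separate model operators at $I^+$ and $\cK$ follows the point of view of \cite{Hin,Hin2}. For linear waves on spherically symmetric backgrounds, the logarithm in \eqref{twoI} was found in \cite{AAG}. Its absence at second order for bounded $r$ agrees with the Schwarzschild computations in \cite{CO}.

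We use the weighted multipliers of Dafermos and Rodnianski \cite{DR}, and exterior Morawetz and Carleman estimates modeled on \cite{MST,KT}. The halving of the trapping loss for distant sources is known from \cite{DV}, and the passage from resolvent bounds to observability from \cite{BZ}. The strategy of proving analyticity in time and then applying unique continuation is due to Joly and Laurent \cite{JL}, building on Hale and Raugel \cite{HR}. See \cite{JL2} for damped waves with weak trapping, and \cite{LLo} for a version in finite time.

\subsection{Organization}
Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:model} studies the two model operators. Theorems~\ref{thm:phg} and~\ref{thm:two} are proved in Section~\ref{sec:asy}. The three parts of Theorem~\ref{thm:large} are proved in Sections~\ref{sec:energy}, \ref{sec:large} and~\ref{sec:gen}, respectively.

\section{Preliminaries}\label{sec:pre}

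Let $\jr\ge1$ be smooth and equal to $r$ for $r\ge2$, and set $\rho=\jr^{-1}$. The b-vector fields on $X$ are spanned over $\CI(X)$ by the $\jr\pa_{x_j}$, and they generate $\Diffb(X)$. The space $\A^\mu(X)$ consists of the functions whose b-derivatives are all $\mathcal O(\rho^\mu)$. An index $\mu-$ means $\mu-\epsilon$ for every $\epsilon>0$. We put
\[
\cD w=(w,\pa_uw,\jr\nabla_xw).
\]
The symbol $\cD^2$ stands for any operator of order at most two in $\pa_u$ and b-vector fields, with coefficients in $\CI(X)$. Finally, $\Delta_\omega\ge0$ is the spherical Laplacian.

\begin{definition}[\cite{Hin,LX}]\label{def:metric}
A Lorentzian metric on $\R_u\times\R^3$ is \emph{stationary and asymptotically flat with mass $m$} if its coefficients do not depend on $u$, if $g^{00}<0$, and if for $r\geq 2$
\[
g^{-1}=-2\pa_u\otimes_s\pa_r+(1-2m\rho)\pa_r^2+\rho^2g_{\Sp}^{-1}
\]
modulo a tensor whose components in the frame $\pa_u,\pa_{x_j}$ lie in $\rho^2\CI(X)$.
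\end{definition}

We assume throughout that $\tilde g<0$. This is no restriction for compactly supported data. Indeed, one may replace $u$ by $u-\epsilon\chi\rho$, where $\chi$ is a cutoff to a neighborhood of $\pa X$ far from the support.

Write $\Box=\Box_g$. By \cite[Lemma 2.7]{Hin}, for $r\ge2$,
\begin{equation}\label{box}
\begin{aligned}
\Box&\in\hB(0)+2\rho\,\pa_u(r\pa_r+1)-g^{00}\pa_u^2+\rho^3\pa_u\Diffb^1,\\
\hB(0)&\in-\Delta+2m\rho^3(r\pa_r)^2+\rho^4\Diffb^2 .
\end{aligned}
\end{equation}
Let $\Box_0=-\Delta+2r^{-1}\pa_u(r\pa_r+1)$ be the flat operator. With $\psi=\jr\phi$ and $\sP=\jr^3\Box\jr^{-1}$, the equation reads $\sP\psi=a\rho^{p-3}\psi^p$, where
\begin{equation}\label{P}
\sP=\sP_0-r^2g^{00}\pa_u^2+\rho\,\cD^2,\qquad\sP_0=r^2(2\pa_u\pa_r-\pa_r^2)+\Delta_\omega .
\end{equation}

The metric $\rho^2g$ is smooth and Lorentzian up to the null boundary $\rho=0$, and the slices $u=\mathrm{const}$ are spacelike for it. Standard local theory therefore gives $\psi\in\CI([0,T]\times X)$ for as long as $\psi$ is bounded. Global solutions are understood in this class. When $p=3$, a bound in $L^6(X)$ for a smooth density on $X$ suffices for continuation. In the defocusing cubic case the energy inequality for $\rho^2g$ provides such a bound, so all solutions are global.

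Our zero-energy condition is that
\begin{equation}\label{Z}
\hB(0):\A^\mu(X)\to\A^{2+\mu}(X)\text{ is an isomorphism for }0<\mu<1 .
\end{equation}
If $\pa_u$ is timelike, then $\hB(0)$ is elliptic and annihilates constants, and \eqref{Z} is a standard consequence of the maximum principle. For spectrally admissible metrics, $\hB(0)$ is injective on these spaces and has an inverse $\A^{2+\mu}\to\A^{\mu-}$; see \cite[Section 3]{LX}. The solution $w$ then has $\Delta w\in\A^{2+\mu}$, so the Newton potential removes the loss.

We use the following form of b-regularity. It is proved by shifting the contour in the Mellin transform; see \cite[Chapter 5]{Mel}.

\begin{lemma}\label{lem:b}
On $[0,1)_\varrho\times\Sp$, let $L\in-(\varrho\pa_\varrho)^2\pm\varrho\pa_\varrho+\Delta_\omega+\varrho\,\Diffb^2$. If $w$ is conormal and $Lw$ is polyhomogeneous with integer exponents, then so is $w$.
\end{lemma}

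In particular, a solution $H\in\A^{0-}(X)$ of $\hB(0)H=0$ is constant modulo $\A^{1-}$. By \eqref{Z},
\begin{equation}\label{liou}
H\in\A^{0-}(X),\quad\hB(0)H=0\quad\Longrightarrow\quad H\text{ is constant}.
\end{equation}
Also, \eqref{box} gives $\Box(u+\jr+2m\log\jr)\in\A^3$, so \eqref{Z} provides the harmonic time $\mathfrak t$.

On $\{u\ge1\}\subset M_+$, the faces $I^+$ and $\cK$ have defining functions
\[
\rho_I=u^{-1}+\jr^{-1},\qquad\rho_K=\jr/(u+\jr),\qquad\text{so that }\rho_I\rho_K=u^{-1}.
\]

\begin{definition}
The space $\cS^{\alpha,\beta}$ consists of the functions on $u\ge1$ that remain $\mathcal O(\rho_I^\alpha\rho_K^\beta)$ under repeated application of $u\pa_u$, of b-vector fields, and (for $r\ge2$) of $u^{-1}\pa_\rho$. The algebra $\cP$ consists of the functions that are smooth at $\scri$ and jointly polyhomogeneous at $I^+$ and $\cK$, with integer exponents.
\end{definition}

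These vector fields span the smooth vector fields on $M_+$ that are tangent to $I^+$ and $\cK$. The operator $\sP$ preserves $\cP$ and each $\cS^{\alpha,\beta}$.

\section{Mapping properties of the model operators}\label{sec:model}

Call $(\alpha,\beta)$ \emph{admissible} if $0<\alpha<\beta<\alpha+1$ and $\alpha,\beta\notin\mathbb Z$. The aim of this section is the following linear statement.

\begin{proposition}\label{prop:lin}
Assume \eqref{Z}. Let $w\in\cS^{\kappa,\kappa}$ with $\kappa>0$, and let $(\alpha,\beta)$ be admissible. If $\sP w\in\cP+\cS^{\alpha,\beta}$, then $w\in\cP+\cS^{\alpha,\beta}$.
\end{proposition}

\subsection{The model at $\cK$}

\begin{lemma}\label{lem:K}
Let $(\alpha,\beta)$ and $(\alpha,\beta')$ be admissible, with $\beta<\beta'$. If $w\in\cS^{\alpha,\beta}$ and $\sP w\in\cP+\cS^{\alpha,\beta'}$, then $w\in\cP+\cS^{\alpha,\beta'}$. The same holds with $\cP$ replaced by $\{0\}$.
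\end{lemma}

\begin{proof}
A cutoff in $\rho_K$ reduces us to $w$ supported in $\jr\le u$. Let $\sP_K=\jr^3\hB(0)\jr^{-1}$. By \eqref{box}, $\sP-\sP_K$ gains one power of $\rho_K$. Hence $\sP_Kw\in F+\cS^{\alpha,\beta'}$ with $F\in\cP\cap\cS^{\alpha,\beta}$.

The interval $(\beta,\beta')$ contains at most one integer $n$. Choose $D=(u\pa_u+n)^k$ to annihilate the terms of $F$ of order $n$ at $\cK$, with $D=1$ if there are none. Then $\sP_KDw\in\cS^{\alpha,\beta'}$. This says that $u^{\beta'}\hB(0)(\rho Dw)$ and its $u\pa_u$-derivatives are bounded in $\A^{2+\mu}$, where $\mu=1+\alpha-\beta'\in(0,1)$. By \eqref{Z}, $Dw\in\cS^{\alpha,\beta'}$.

If $D\ne1$, integrate this ordinary differential equation in the variable $\jr/u$. On $\jr\le u$ we obtain
\[
w\in\sum_{i<k}u^{-n}(\log u)^iw_i(x)+\cS^{\alpha,\beta'},
\]
with $w_i$ conormal on $X$. Each $\sP_Kw_i$ is a coefficient of $F$ at $\cK$, so Lemma~\ref{lem:b} makes $w_i$ polyhomogeneous. The sum, cut off to $\jr\le u$, therefore lies in $\cP$.
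\end{proof}

\subsection{The model at $I^+$}
Put $v=u+2r$ and $t=u+r$. In the coordinates $(u,v,\omega)$ we have $\sP_0=(v-u)^2\pa_u\pa_v+\Delta_\omega$. This operator is invariant under $(u,v)\mapsto(-1/u,-1/v)$. Thus, in the inverted coordinates
\[
z=(\tilde t,\tilde x)=\frac{(-t,x)}{uv},\qquad\tilde r=|\tilde x|,
\]
we have
\begin{equation}\label{inv}
(\pa_{\tilde t}^2-\Delta_{\tilde x})(w/\tilde r)=\tilde r^{-3}\sP_0w .
\end{equation}
Null infinity becomes the backward light cone of $z=0$. For $r\ge2$ we have $|\tilde t|\simeq u^{-1}$ and $\rho_K=\tilde r/|\tilde t|$. So membership in $\cS^{\alpha,\beta}$ means the bound $|\tilde t|^\alpha(\tilde r/|\tilde t|)^{\beta-\alpha}$, up to the cone, for all derivatives along $\tilde t\pa_{\tilde t}$, $\tilde r\pa_{\tilde r}$ and rotations.

\begin{lemma}\label{lem:flat}
Let $w$ be smooth up to $\scri$ and supported in $\{u\ge2,\ r\ge2\}$. If $\sP_0w\in\cS^{\alpha,\beta}$ with $(\alpha,\beta)$ admissible, then $w-\tilde r\,\Pi(z)\in\cS^{\alpha,\beta}$ on $r\ge2$, for a polynomial $\Pi$ of degree less than $\alpha-1$.
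\end{lemma}

\begin{proof}
Put $\gamma=\alpha-1$ and $\mu=1+\alpha-\beta\in(0,1)$. Decompose the right side of \eqref{inv} dyadically in $\tilde t$, as $\sum_{j\ge0}2^{-j(\gamma-2)}F_j(2^jz)$. Extend each $F_j$ smoothly across the cone. We may arrange that $F_j$ is supported in $\{-2\le\tilde t\le-\frac12,\ \tilde r\le3\}$ and is conormal of size $\tilde r^{-2-\mu}$ at the axis, uniformly in $j$.

Let $W_j$ be the retarded potential of $F_j$. Then $w/\tilde r=\sum2^{-j\gamma}W_j(2^jz)$ inside the cone. We have $W_j=0$ for $\tilde t\le-2$, and
\[
|W_j|\lesssim\int_{|y|\le3}|\tilde x-y|^{-1}|y|^{-2-\mu}\,dy\lesssim\tilde r^{-\mu}.
\]
Commuting with $\pa_{\tilde t}$, rotations and scaling gives the same bound for conormal derivatives on bounded sets. Moreover, $W_j$ is uniformly smooth on $|z|\le\frac18$. This is because backward cones from that set meet the support of $F_j$ only where $|y|\ge\frac14$.

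Let $T_j$ be the Taylor polynomial of $W_j$ at $0$ of degree $d=\lfloor\gamma\rfloor$, with $T_j=0$ if $d=-1$. Since $d<\gamma$, the sum $\Pi=\sum2^{-j\gamma}T_j(2^jz)$ converges. Now let $|\tilde t|\simeq2^{-i}$. The term $2^{-j\gamma}(W_j-T_j)(2^jz)$ and its conormal derivatives are bounded by a constant times
\[
2^{-j\gamma}2^{(j-i)(d+1)}\ \ (j<i-C),\qquad2^{-i\gamma}\rho_K^{-\mu}\ \ (|j-i|\le C),\qquad2^{-j\gamma}2^{(j-i)d}\ \ (j>i+C).
\]
These bounds sum to $\mathcal O(2^{-i\gamma}\rho_K^{-\mu})$. Multiplying by $\tilde r$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:I}
Let $(\alpha,\beta)$ and $(\alpha',\beta)$ be admissible, with $\alpha<\alpha'$. If $w\in\cS^{\alpha,\beta}$ and $\sP w\in\cP+\cS^{\alpha',\beta}$, then $w\in\cP+\cS^{\alpha',\beta}$.
\end{lemma}

\begin{proof}
We may cut $w$ off to $\{u\ge2,\ r\ge2\}$. By \eqref{P}, $\sP-\sP_0$ gains one power of $\rho_I$. So $\sP_0w\in F+\cS^{\alpha',\beta}$ with $F\in\cP\cap\cS^{\alpha,\beta}$.

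The field $S=u\pa_u+r\pa_r$ commutes with $\sP_0$. If $(\alpha,\alpha')$ contains an integer $n$, choose $D=(S+n)^k$ to annihilate the part $F^{(n)}$ of $F$ of order $n$ at $I^+$. Otherwise let $D=1$. Lemma~\ref{lem:flat} gives $Dw\in\tilde r\,\Pi+\cS^{\alpha',\beta}$. A monomial of degree $d$ in $\Pi$ contributes a term homogeneous of degree $-d-1$ in $(u,r)$. As $Dw\in\cS^{\alpha,\beta}$, only $d+1=n$ can occur. This finishes the proof if there is no such $n$.

Otherwise $(S+n)^{k+1}w\in\cS^{\alpha',\beta}$. Integration along $S$ gives
\[
w\in w^{(n)}+\cS^{\alpha',\beta},\qquad w^{(n)}=\sum_{i\le k}u^{-n}(\log u)^iw_i(x/u).
\]
The $w_i$ are smooth up to $\scri$ and conormal at $x/u=0$. The equation $\sP_0w^{(n)}=F^{(n)}$ is a triangular system for the $w_i$. Its diagonal entries have the form in Lemma~\ref{lem:b}, with $\varrho=r/u$. By descending induction on $i$, each $w_i$ is polyhomogeneous. Hence $w^{(n)}$, cut off to a neighborhood of $I^+$, lies in $\cP$.
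\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Join a small admissible pair to $(\alpha,\beta)$ by finitely many admissible pairs, increasing one index at a time. At each step apply Lemma~\ref{lem:K} or Lemma~\ref{lem:I}, and subtract the resulting element of $\cP$.
\end{proof}

We shall also need the solutions of the homogeneous model problem.

\begin{lemma}\label{lem:hom}
Let $\Phi=\sum_{i\le k}u^{-n}(\log u)^i\Phi_i(x/u)$ solve $\Box_0\Phi=0$ for $u,r>0$. Suppose that $r\Phi$ is smooth at $\scri$, and that $\Phi$ is conormal with at most logarithmic growth at $r=0$. Then $\Phi=\Pi(t,x)(uv)^{1-n}$, where $\Pi$ is a homogeneous polynomial of degree $n-2$ solving the flat wave equation.
\end{lemma}

\begin{proof}
By \eqref{inv}, $uv\Phi$ solves the wave equation in $z$ away from the axis. The growth condition makes it a distributional solution across the axis. Its $\tilde t$-derivatives obey the same bounds, so it is smooth there by elliptic regularity. It is thus smooth on the closed backward cone minus the vertex.

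Extend its Cauchy data from $\{\tilde t=-1,\ \tilde r\le1\}$ and solve forward. This shows that $uv\Phi$ is also smooth at the vertex. It is annihilated by $(z\cdot\pa_z-n+2)^{k+1}$, so Taylor's formula shows that it is a homogeneous polynomial of degree $n-2$ in $z$.
\end{proof}

\section{Long-time asymptotics}\label{sec:asy}

Let $\phi$ satisfy \eqref{D}. We may assume $\kappa<1$.

\subsection{Preliminaries for the proofs}
We first check that $\psi\in\cS^{\kappa,\kappa}$. For $r\ge2$, \eqref{P} gives
\[
2\pa_u\pa_\rho\psi=\cD^2\psi-a\rho^{p-3}\psi^p .
\]
Suppose that $\pa_\rho^i\psi=\mathcal O(u^{i-\kappa})$ for $i\le j$, together with all derivatives along $u\pa_u$ and b-vector fields. Applying $\pa_\rho^j$ to the equation gives $\pa_u\pa_\rho^{j+1}\psi=\mathcal O(u^{j-\kappa})$ in the same sense. Integration from $u=1$ completes the induction.

Now $\sP\psi\in\cS^{3\kappa,3\kappa}$, so Proposition~\ref{prop:lin} gives $\psi\in\cP+\cS^{3\kappa-,3\kappa-}$. The part in $\cP$ vanishes at both faces, and therefore belongs to $\cS^{1-,1-}$. After finitely many repetitions, $\psi\in\cS^{1-,1-}$ and $\sP\psi\in\cS^{3-,3-}$. The last assertion of Lemma~\ref{lem:K} then gives the case $n=2$ of
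\begin{equation}\label{Pn}
\psi\in\cS^{(n-1)-,\,n-}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:phg}}
Suppose that $\psi\in\Psi+\cS^{N-,N-}$ with $\Psi\in\cP$ and $N\ge1$. Both $\psi$ and $\Psi$ lie in $\cS^{1-,1-}$, and $a\in\cP$. Hence
\[
\sP\psi\in a\rho^{p-3}\Psi^p+\cS^{(N+2)-,(N+2)-}\subset\cP+\cS^{(N+2)-,(N+2)-}.
\]
Proposition~\ref{prop:lin} lets us replace $N$ by $N+2$. Thus $\psi\in\cP+\cS^{N,N}$ for every $N$, which means that $\psi\in\cP$. The lowest exponents are given by \eqref{Pn}.\qed

\subsection{Proof of Theorem~\ref{thm:two}}
Suppose that \eqref{Pn} holds for some $n\ge2$. Then $\sP\psi\in\cS^{(3n-3)-,3n-}$, and hence $\psi\in\cP+\cS^{(n+1)-,(n+2)-}$. So $\phi$ has expansions at $I^+$ and $\cK$ with terms of orders $n$ and $n+1$, and a remainder of order $(n+2)-$. Denote the terms at $I^+$ by $\Phi_n$ and $\Phi_{n+1}$. Denote the coefficient of $u^{-j}(\log u)^k$ at $\cK$ by $\phi_{jk}$. The nonlinearity does not contribute at these orders.

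\subsubsection{The leading term}
We have $\Box_0\Phi_n=0$, and \eqref{Pn} shows that $\Phi_n$ grows at most logarithmically at the axis. Lemma~\ref{lem:hom} gives $\Phi_n=\Pi(t,x)(uv)^{1-n}$.

The coefficients $\phi_{nk}\in\A^{0-}$ are annihilated by $\hB(0)$, so they are constant by \eqref{liou}. Matching at $I^+\cap\cK$ gives $\phi_{n0}=\Pi(1,0)$ and $\phi_{nk}=0$ for $k\ge1$. If $\Pi\equiv0$, we obtain \eqref{Pn} with $n+1$ in place of $n$. This proves the alternative in part (2).

\subsubsection{The second term}
Since the $\phi_{nk}$ are constant, $\Phi_{n+1}$ has no term of order $r^{-1}$ at the axis. It therefore grows at most logarithmically there. By \eqref{box},
\[
\Box_0\Phi_{n+1}=-2mr^{-3}(r\pa_r)^2\Phi_n .
\]
When $\Phi_n$ is replaced by $(uv)^{-1}$, this equation for an unknown $\Xi$ reads, in null coordinates,
\[
\pa_u\pa_v(r\Xi)=\frac{2m}{v^3}\Big(\frac1{v-u}-\frac1u\Big).
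\]
It has the solution
\begin{equation}\label{Xi}
\Xi=-\frac{2m}r\int_u^v\frac{\log u+\log(1-u/v')}{v'^3}\,dv' .
\end{equation}
The function $r\Xi$ is smooth at $\scri$, with boundary value $-mu^{-2}\log u+Cu^{-2}$. As $r\to0$,
\begin{equation}\label{Xiaxis}
\Xi=-4mu^{-3}\big(\log(2r)-1\big)+o(1).
\end{equation}
Note that $\log u$ has cancelled in \eqref{Xiaxis}.

A radial polynomial solution of the wave equation is determined by its values on the axis. So the spherical mean of $\Phi_n$ is $c\,\pa_u^{n-2}(uv)^{-1}$ for some $c$, with $\pa_u$ taken at fixed $r$. By Lemma~\ref{lem:hom}, the spherical mean of $\Phi_{n+1}$ is $c\,\pa_u^{n-2}\Xi$ plus a term without logarithms.

We have $\Box\mathfrak t^{-n}=\mathcal O(u^{-n-2})$ on compact sets. Hence the coefficients $H_k$ of $u^{-n-1}(\log u)^k$ in $\phi-\Pi(1,0)\mathfrak t^{-n}$ are annihilated by $\hB(0)$. Let $k\ge1$. Since $\Phi_n$ contains no logarithm, $H_k\in\A^{0-}$, so $H_k$ is constant. This constant is the coefficient of $u^{-n-1}(\log u)^k$ in the spherical mean of $\Phi_{n+1}$ at the axis. It vanishes by \eqref{Xiaxis}. This proves \eqref{twon}.

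Now take $n=2$ and write $\Pi=2c_0$, which may be zero. Near the axis, $\Phi_2=2c_0u^{-2}-4c_0ru^{-3}+\cdots$. It follows that $H_0$ has no linear growth, so it is a constant $c_1$. This gives \eqref{twoK}. Lemma~\ref{lem:hom} shows that $\Phi_3-2c_0\Xi$ is a linear form in $(t,x)$ divided by $(uv)^2$. Restricting $r(\Phi_2+\Phi_3)$ to $\scri$ gives \eqref{twoI}.

\subsubsection{The constant}
We identify $c_0$ using the transport equation of \cite{LX}. At $\rho=0$, \eqref{P} becomes
\[
\pa_u\big(2\pa_\rho\psi+\tilde g\,\pa_u\psi\big)=\Delta_\omega\psi-a_0\psi^3 .
\]
Since $r\Phi_2=c_0u^{-1}(1+\rho u/2)^{-1}$, the bracket tends to $-c_0$ as $u\to\infty$. Integration over $[0,\infty)\times\Sp$ yields \eqref{c0}.\qed

\section{Weighted energy estimates in the presence of trapping}\label{sec:energy}

From now on $g$ is mildly trapping and $p=3$. We fix a large radius $R$, depending on $g$ and $a$. Let $G$ and $G^*$ be the forward and backward solution operators. The letter $K$ denotes a closed ball centered at $0$ and containing $\{r\le2R\}$; constants may depend on it.

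We use the local Strichartz estimates \cite{Kap} in the following form. On a time interval of bounded length and for every $q<\infty$, the norm $\|w\|_{L^2L^q(K)}$ is bounded by the initial $H^1\times L^2$ norm and $\|\Box w\|_{L^1L^2}$ on a larger ball.

\subsection{Estimates far from the trapped set}
Let $b\in\CI(X)$ be either zero or positive, and consider $\Box w+bw^3=F$ on $I=[u_1,u_2]$, with $\jr w$ smooth on $I\times X$. By Hardy's inequality, the energy associated with $\pa_u$ satisfies
\[
E(u)\simeq\int\big(\jr^{-2}|\cD w|^2+bw^4\big)dx .
\]
For $\gamma\in\{\frac34,\frac74\}$ put
\[
E_\gamma=E+\int_{r\ge R}r^\gamma|\pa_r(rw)|^2\,dr\,d\omega,\qquad
B_\gamma^2=\int_I\int_{r\ge R}\big(r^{\gamma-3}|\cD w|^2+br^{\gamma-1}w^4\big)dx\,du .
\]
The initial energy and the source enter through
\[
J=E(u_1)+\sup_{u'\in I}\Big|\int_{u_1<u<u'}Fw_u\,|dg|\Big|+\iint_{r\le R}F^2+\iint_{r\ge R}|F|\big(|\cD w|+r^{\gamma-1}|\pa_r(rw)|\big).
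\]
Here and below, unmarked double integrals are taken over $u\in I$ with respect to $dx\,du$.

\begin{lemma}\label{lem:ext}
For $\lambda\ge R$ we have
\begin{align}
\iint_{\lambda\le r\le2\lambda}w_u^2&\lesssim\lambda J+\iint_{\lambda\le r\le2\lambda}|\nabla_xw|^2,\label{flux}\\
\iint_{r\ge R}r^{-3/2}\big(|\pa w|^2+bw^4\big)&\lesssim J+\iint_{r\le2R}w^2,\label{mor}\\
\sup_IE_\gamma+B_\gamma^2&\lesssim E_\gamma(u_1)+J+\iint_{r\le2R}w^2 .\label{rp}
\end{align}
\end{lemma}

\begin{proof}
The energy identity bounds $\sup E$ and the flux through $\scri$ by $CJ$.

For \eqref{flux}, multiply the equation by $\vartheta(r)w_u$, where $\vartheta$ rises linearly from $0$ to $1$ on $[\lambda,2\lambda]$. The bulk term is $\vartheta'g^{r\mu}\pa_\mu w\,w_u$, and $g^{r0}=-1+\mathcal O(r^{-2})$. This gives \eqref{flux}, with a constant independent of $R$.

For \eqref{mor}, let $f=\chi(r)\exp(-8r^{-1/2})$, where $\chi$ increases from $0$ to $1$ on $[R/2,R]$. Then $f'\ge4r^{-3/2}f$. Multiply the equation by $Vw+zw$, where $V=f\nabla^gr$ and $z=\frac12\operatorname{div}V-r^{-3/2}f$. With all gradients taken in $g$, the bulk term is
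\[
f'g(\nabla r,\nabla w)^2+f\,\nabla^2r(\nabla w,\nabla w)-r^{-3/2}f\,g(\nabla w,\nabla w)+\tfrac12(\Box z)w^2+\big(zb-\tfrac14\operatorname{div}(bV)\big)w^4 .
\]
In the coordinates $(u+r,x)$, the metric differs from the Minkowski metric by a symbol of order $-1$. So the Hessian term is $f(r^{-3}|\nabla_\omega w|^2+\mathcal O(r^{-2})|\pa w|^2)$, and the first three terms dominate $fr^{-3/2}|\pa w|^2$. The last term dominates $fr^{-1}bw^4$. For $r\ge R$ we have $z=r^{-1}-7r^{-3/2}+\mathcal O(r^{-2})$, and thus $\Box z>0$. The fields $C\pa_u\pm V$ are timelike for large $C$, so the boundary terms are controlled by the energy and its flux. This proves \eqref{mor}.

For \eqref{rp}, put $\psi=rw$. Multiply the equation $r^{-2}(\sP\psi+b\psi^3)=rF$ by $\chi(r/2)r^\gamma\psi_r$, and integrate in $du\,dr\,d\omega$. The terms from $R\le r\le2R$ are bounded by \eqref{mor}. The operator $\sP_0$ and the nonlinearity produce
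\[
\pa_u(r^\gamma\psi_r^2)+\tfrac\gamma2r^{\gamma-1}\psi_r^2+\tfrac{2-\gamma}2r^{\gamma-3}|\nabla_\omega\psi|^2-\tfrac14\pa_r(br^{\gamma-2})\psi^4 .
\]
Hardy's inequality adds control of $r^{\gamma-3}\psi^2$.

After integration by parts, the remaining terms of \eqref{P} contribute $\mathcal O(r^{\gamma-3})\psi_u^2+\mathcal O(r^{\gamma-4})|\cD\psi|^2$ to the bulk. They contribute at most $\epsilon E_\gamma+C_\epsilon E$ on the slices. Summing \eqref{flux} dyadically gives
\[
\iint_{r\ge R}r^{\gamma-3}w_u^2\lesssim J+R^{-2}B_\gamma^2 .
\]
For large $R$ all errors can be absorbed.
\end{proof}

The proof of \eqref{mor} applies equally, in either time direction, to the Cauchy slices $u+\beta(r)=\mathrm{const}$. Here $\beta=0$ on $K$, $0\le\beta'\le1$, and $\beta'=1$ for large $r$.

\subsection{Estimates near the trapped set}
Define $q_0>2$ and $q_1<\infty$ by
\[
\frac1{q_0}=\frac12-\frac\theta{12},\qquad\frac1{q_0}+\frac2{q_1}=\frac12 ,
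\]
so that $H^{\theta/4}(K)\subset L^{q_0}(K)$. The prefix $\ell^2$ or $\ell^\infty$ indicates a norm taken over the intervals $I\cap[k,k+1]$, $k\in\mathbb Z$. Set
\[
\|w\|_\sU=\|w\|_{\ell^2L^\infty L^{q_0}(K)},\qquad\|F\|_\sN=\|F\|_{\ell^2L^1L^2(K)},\qquad\nu_w(u)=\|w\|_{L^2([u-2,u];L^{q_1}(K))}.
\]
H\"older's inequality gives
\begin{equation}\label{holder}
\|w_1w_2w_3\|_\sN\le\|w_1\|_\sU\,\sup_I\nu_{w_2}\,\sup_I\nu_{w_3}.
\end{equation}
Let $D_hw(u)=w(u)-w(u-h)$. We measure half a time derivative by
\[
[w]_\sU^2=\|w\|_\sU^2+\int_0^1\|D_hw\|_\sU^2\,\frac{dh}{h^2},
\]
and we define $[F]_\sN$ in the same way.

A source $F$ supported in $\R\times K$ can be split as
\begin{equation}\label{split}
F=\Box v+F',\qquad\|(v,v_u)(u)\|_{H^1\times L^2}+\|F'(u)\|_{L^2}\lesssim\|F\|_{L^1([u-1,u];L^2)},
\end{equation}
with $v$ and $F'$ supported in a larger ball. To obtain $v$, insert into Duhamel's formula a cutoff in $u-u'$ which equals $1$ near $0$ and vanishes for $u-u'\ge1$. The splitting commutes with time translations.

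\begin{lemma}\label{lem:loc}
On $I=(-\infty,T]$, and uniformly in $T$,
\begin{align}
\|GF\|_\sU&\lesssim\|F\|_\sN&&\text{if $F$ is supported in $\R\times K$},\label{L1}\\
[GF]_\sU&\lesssim\|r^{5/8}F\|_{L^2}&&\text{if $F$ is supported in $r\ge R$}.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
By causality we may take $I=\R$. Write $H^sL^2=H^s(\R;L^2(K))$. Plancherel's theorem and \eqref{R} give, for $F$ supported in $\R\times K$ and all $s$,
\begin{equation}\label{planch}
\|GF\|_{H^{s+\theta}L^2}+\|G^*F\|_{H^{s+\theta}L^2}\lesssim\|F\|_{H^sL^2}.
\end{equation}

Suppose that $w\in H^sL^2$ and $\Box w\in L^2$ on a larger ball, where $0\le s\le1$. Since $\hB(0)$ is elliptic and $g^{00}\ne0$, the equation gives $(w,w_u)\in L^2(H^s\times H^{s-1})$. The local energy inequality at regularity $s$ improves this to
\begin{equation}\label{upgrade}
(w,w_u)\in\ell^2L^\infty\big(H^s(K)\times H^{s-1}(K)\big).
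\end{equation}
Now \eqref{L1} follows from \eqref{split}, \eqref{planch}, and \eqref{upgrade} with $s=\theta$.

Put $s_*=(1-\theta)/2<\frac12$. For $F$ supported in $r\ge R$ we claim that
\begin{equation}\label{half}
\|GF\|_{H^{1-s_*}L^2}\lesssim\|r^{5/8}F\|_{L^2}.
\end{equation}
On $r\ge R$, the metric agrees with a small asymptotically flat perturbation $g'$ of the Minkowski metric. By local energy decay for such metrics \cite{MT}, the forward solution of $\Box_{g'}w'=F$ satisfies $\|w'\|_{H^1(\R\times K)}\lesssim\|r^{5/8}F\|_{L^2}$. Subtracting a cutoff of $w'$ reduces \eqref{half} to sources supported in $R\le r\le2R$.

We argue by duality. Let $y=G^*f$, with $f$ smooth and compactly supported in $\R\times K$. Sharp time cutoffs are bounded on $H^{s_*}$. So the energy identity on Cauchy slices and \eqref{planch} give
\[
\sup E[y]\lesssim\|f\|_{H^{s_*}L^2}\|y_u\|_{H^{-s_*}L^2}\lesssim\|f\|_{H^{s_*}L^2}^2 .
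\]
By \eqref{mor}, $\|y_u\|_{L^2(R\le r\le2R)}\lesssim\|f\|_{H^{s_*}L^2}$. Since $\langle\pa_uGF,f\rangle=-\langle F,y_u\rangle$, this bounds $\pa_uGF$ in $H^{-s_*}L^2$. Together with \eqref{planch}, it proves \eqref{half}.

Finally apply \eqref{upgrade} with $s=1-s_*$ and interpolate. This bounds $D_hGF$ in $\ell^2L^\infty H^{\theta/4}$ by $Ch^{1/2+\theta/4}\|r^{5/8}F\|_{L^2}$, and \eqref{L2} follows.
\end{proof}

\subsection{Global estimates}
With $b=0$ in $E_\gamma$ and $B_\gamma$, define
\[
\|w\|_\sB=B_{7/4}+[w]_\sU+\sup_I\nu_w,\qquad\|w\|_\sX=\|w\|_\sB+\sup_IE_{7/4}^{1/2},
\]
\[
\|F\|_\sY=\inf\Big([F_0]_\sN+\|r^{11/8}F_1\|_{L^2}+\|r^{5/8}F_2\|_{L^2}+\|r^{7/8}F_2\|_{L^1L^2}\Big).
\]
The infimum is over decompositions $F=F_0+F_1+F_2$ with $F_0$ supported in $\R\times K$, and $F_1,F_2$ supported in $r\ge R$.

Let $\Gamma$ range over the rotations and $S=u\pa_u+x\cdot\pa_x$. The norms $\sX_N,\sB_N,\sY_N$ are obtained by summing over the derivatives $\Gamma^\alpha\pa_u^j$ with $4|\alpha|+j\le N$.

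\begin{proposition}\label{prop:XY}
On $I=(-\infty,T]$ we have $\|GF\|_{\sX_N}\le C_N\|F\|_{\sY_N}$, uniformly in $T$.
\end{proposition}

\begin{proof}
First let $N=0$. By density, we may take the $F_i$ smooth and compactly supported. Lemma~\ref{lem:loc}, applied also to $D_hF_0$, bounds $[GF]_\sU$.

Split $F_0=\Box v+F_0'$ as in \eqref{split}. The quantities $E_{7/4}$ and $B_{7/4}$ of $v$ are bounded directly. The term $F_0'$ lies in $H^{1/2}(I;L^2)$. Extend it beyond $T$ by reflection, and extend $F_1,F_2$ by zero. By \eqref{planch} and \eqref{half}, the function $w=G(F_0'+F_1+F_2)$ is bounded in $H^{1-s_*}L^2$ on every ball. Hence
\[
\Big|\int_{u<u'}F_0'w_u\,|dg|\Big|\lesssim\|F_0'\|_{H^{s_*}L^2}\|w_u\|_{H^{-s_*}L^2}\lesssim\|F\|_\sY^2 .
\]
By Cauchy--Schwarz, the other terms of $J$ are at most $C\|F\|_\sY(\|F\|_\sY+B_{7/4}+\sup E_{7/4}^{1/2})$. Now \eqref{rp} bounds $E_{7/4}$ and $B_{7/4}$, and the Strichartz estimate bounds $\nu_{GF}$.

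Next we commute. Let $\mathcal C=\rho^2\CI(X)\pa_u^2+\rho^2\Diffb^1\pa_u+\rho^3\Diffb^2$. This class is stable under commutation with $\Gamma$, and $\Box-\Box_0\in\mathcal C$ for $r\ge2$. Therefore
\begin{equation}\label{comm}
\Box\Gamma^\alpha w=\sum_{|\alpha'|\le|\alpha|}c_{\alpha'}\Gamma^{\alpha'}\Box w+\sum_{|\alpha'|<|\alpha|}C_{\alpha'}\Gamma^{\alpha'}w,\qquad C_{\alpha'}\in\mathcal C .
\end{equation}
By induction on $|\alpha|$, it suffices to prove for $C\in\mathcal C$ that
\begin{equation}\label{Cw}
\|Cw\|_\sY\lesssim\sum_{j\le4}\big(\|\pa_u^jw\|_\sX+\|\pa_u^j\Box w\|_\sY\big).
\end{equation}
Outside $K$, elliptic estimates for $\hB(0)$ on dyadic shells give
\[
\|r^{11/8}Cw\|_{L^2}\lesssim B_{7/4}[w]+B_{7/4}[w_u]+\|\jr^{3/8}\Box w\|_{L^2}.
\]
On $K$, elliptic estimates bound $Cw$ and $Cw_u$ in $L^2$ by the $L^2$ norms of $\pa_u^{\le4}w$ and $\pa_u^{\le2}\Box w$ on a larger ball. Finally, Sobolev embedding in $u$ gives $\|\jr^{3/8}F\|_{L^2}\lesssim\|F\|_\sY+\|F_u\|_\sY$. This proves \eqref{Cw}.
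\end{proof}

\begin{lemma}\label{lem:tri}
On any interval, $\|w_1w_2w_3\|_\sY\lesssim\prod_{i}\|w_i\|_\sX^{2/3}\|w_i\|_\sB^{1/3}$.
\end{lemma}

\begin{proof}
Take $F_0$ to be the restriction of the product to $K$, and $F_2$ to be the rest. The bound for $F_0$ follows from \eqref{holder} and the Leibniz rule for $D_h$.

For $F_2$, regard the shell $r\simeq\lambda$ as a unit cylinder in $(s,\omega)$, where $s=\log r$. Put $\psi_i=rw_i$ and $b_i(u)=\|r^{-5/8}\cD w_i(u)\|_{L^2(r\ge R)}$. On this cylinder,
\[
\|\psi_i\|_{L^2}+\|\pa_s\psi_i\|_{L^2}\lesssim\|w_i\|_\sX,\qquad\|\psi_i\|_{H^1}\lesssim\min\big(\lambda^{1/2}\|w_i\|_\sX,\ \lambda^{1/8}b_i\big).
\]
The first bound follows by integrating $\pa_r\psi_i$ from $r\simeq R$. The inequality $\|f\|_{L^6}\lesssim\prod_j\|\pa_jf\|_{L^2}^{1/3}$ on $\R^3$, used in charts, now gives $\|\psi_i\|_{L^6}\lesssim\|w_i\|_\sX^{1/3}\|\psi_i\|_{H^1}^{2/3}$. Since $\|F_2\|_{L^2(r\simeq\lambda)}\lesssim\lambda^{-3/2}\prod\|\psi_i\|_{L^6}$, we obtain
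\[
\|r^{7/8}F_2\|_{L^2(r\simeq\lambda)}\lesssim\lambda^{-3/8}\prod\|w_i\|_\sX^{1/3}b_i^{2/3},\qquad
\|r^{5/8}F_2\|_{L^2(r\simeq\lambda)}\lesssim\lambda^{-1/4}\prod\|w_i\|_\sX^{2/3}b_i^{1/3}.
\]
Sum over dyadic $\lambda$ and integrate in $u$.
\end{proof}

The decomposition just used does not depend on the interval, so the bounds on adjacent intervals may be added. We also record the pointwise estimate
\begin{equation}\label{point}
|rw|\lesssim\ju^{-3/8}\|w\|_{\sX_{12}}\qquad(r\ge2R,\ u\ge0).
\end{equation}
Indeed, $B_{7/4}$ controls $u^{1/2}r^{-1/8}\pa_s^{\le1}\Gamma^{\le3}(rw)$ in $L^2(u^{-1}du\,ds\,d\omega)$. For $u\ge2R$, Sobolev embedding along $S$, along $\pa_s$ and on spheres gives $|rw|\lesssim u^{-1/2}r^{1/8}\|w\|_{\sX_{12}}$. This suffices for $r\le u$. Elsewhere, integrate $\pa_r(rw)$ from $r=\max(u,2R)$ and use $E_{7/4}$.

When taking norms of a solution of \eqref{IVP}, we multiply it by a fixed cutoff $\zeta(u)$. This cutoff vanishes near $(-\infty,0]$ and equals $1$ for $u\ge1$.

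\begin{proposition}\label{prop:con}
Let $\phi$ be a global solution with $\|\phi\|_{\sX(\R)}<\infty$ and $\|\phi\|_{\sB([u_1,\infty))}\to0$ as $u_1\to\infty$. Then $\|\phi\|_{\sX_N(\R)}<\infty$ for all $N$, and \eqref{D} holds.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:XY} on $(-\infty,T]$, and estimate the source on $[u_1,T]$ by Lemma~\ref{lem:tri}. This gives
\[
\|\phi\|_{\sX_N}\le C(u_1,N)+C_N\|\phi\|_\sX^{4/3}\|\phi\|_{\sB([u_1,\infty))}^{2/3}\|\phi\|_{\sX_N}+C_N\|\phi\|_{\sX_{N-1}}^3 .
\]
For large $u_1$ the middle term is absorbed. The first assertion follows by induction on $N$.

Let $Z$ denote any product of the fields $\Gamma$ and $\pa_u$. Each $Z\phi$ is bounded in $H^1_{\rm loc}$, uniformly in $u$. Apply elliptic regularity to \eqref{comm}, inductively in the Sobolev order and then in $|\alpha|$. It bounds all spatial derivatives of $Z\phi$ on compact sets.

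For large $r$ and $u\ge1$, substitute $\pa_u=u^{-1}(S-\pa_s)$ in the term $2r\pa_u\pa_s$ of $\sP_0$, in the spirit of \cite{KS}. The coefficient of $\pa_s^2$ in $\sP$ becomes $-(1+2r/u+\mathcal O(r^{-1}))$. After dividing by it, we can express $\pa_s^2\psi$ through terms $Z\psi$, $\pa_sZ\psi$ and $\psi^3$. The coefficients are bounded together with all their derivatives along $Z$ and $\pa_s$. The functions $Z\psi$ and $\pa_sZ\psi$ are bounded in $L^2$ on unit cylinders. By induction, so is every $\pa_s^jZ\psi$.

This proves \eqref{D} with $\kappa=0$. On unit cubes in $(\log u,s,\omega)$, or in $(\log u,x)$ for bounded $r$, the $L^2$ norm of $\psi$ is $\mathcal O(u^{-3/8})$. This follows from \eqref{point} and the bound in $\sU$. Interpolation gives \eqref{D} with $\kappa=\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(1)]
One implication is immediate. Conversely, suppose that $\jr|\phi|\le\epsilon$ for $u\ge u_1-2$. Use the components $F_0$ and $F_1$ of $\sY$. On $[u_1,T]$ they give $\|a\phi^3\|_\sY\lesssim\epsilon^2\|\phi\|_{\sX((-\infty,T])}$. For small $\epsilon$, Proposition~\ref{prop:XY} yields $\|\phi\|_{\sX(\R)}<\infty$. Also $\nu_\phi\to0$, so Proposition~\ref{prop:con} applies.
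\end{proof}

\section{Decay of large defocusing solutions}\label{sec:large}

Let $b=-a>0$ be independent of $u$, and fix a solution $\phi$. Its energy is nonincreasing. Thus $\phi$ is locally bounded in $H^1\times L^2$, and in $L^2L^q$ for each $q<\infty$, uniformly in time. By \eqref{rp},
\begin{equation}\label{avg0}
B_{7/4}^2\lesssim1+T\qquad\text{on }[0,T].
\end{equation}

The translates $(\zeta\phi)(\cdot+u')$, $u'\ge0$, are precompact in $L^2_{\rm loc}(\R^4)$. On their closure, interpolation shows that this topology agrees with that of local convergence in $L^2L^{q_1}$. Let $\mathcal H$ be the set of limit points as $u'\to\infty$. Its elements solve the equation for all times and obey the same local bounds. Multiplier identities hold for them by regularization, because their cubes lie in $L^\infty L^2_{\rm loc}$.

\begin{theorem}\label{thm:liou}
The probability measures $T^{-1}\int_0^T\delta_{(\zeta\phi)(\cdot+u')}\,du'$ converge weakly to the point mass at $0$ as $T\to\infty$.
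\end{theorem}

Fix a weak limit of these measures. It is supported in $\mathcal H$ and invariant under time translation. Until the theorem is proved, $\phi$ denotes a random element of $\mathcal H$ with this law, and $\EE$ denotes expectation. By \eqref{avg0}, \eqref{flux} and lower semicontinuity,
\begin{equation}\label{avg}
\EE\int_0^1\int\jr^{3/4}\big(|\pa\phi|^2+\jr^{-2}\phi^2+\phi^4\big)dx\,du<\infty .
\end{equation}

In the next two subsections $r$ is large, $t=u+r$, and $\pa_r$ is taken at fixed $t$. Put $s=\log r$ and $\cT=r\pa_t$. By \eqref{P}, the function $\psi=r\phi$ solves
\begin{equation}\label{flatpert}
\psi_{tt}-\psi_{rr}+r^{-2}\Delta_\omega\psi+br^{-2}\psi^3=r^{-3}\mathcal R\psi .
\end{equation}
Here $\mathcal R$ denotes a real operator of order at most two in $\cT$, $\pa_s$ and rotations, with coefficients in $\CI(X)$.

\subsection{Smallness at infinity}

\begin{lemma}\label{lem:small}
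There is a deterministic function $\epsilon(s)\to0$ such that, almost surely,
\[
\sup_t\|\psi(t)\|_{L^6([s,s+1]\times\Sp)}\le\epsilon(s)\qquad\text{for all large }s .
\]
\end{lemma}

\begin{proof}
Fix $t_0$ and a large $\lambda$. Put
\[
W^2=\lambda^2+(t-t_0)^2+r^2,\qquad\Theta=\lambda^{1/2}W^{-3/2},\qquad f=r^2\Theta\log r,\qquad z=r\Theta .
\]
Multiply \eqref{flatpert} by $f\psi_r+z\psi$, cut off to $r\ge R_1$ and to $W\le2N$. Here $R_1$ is large and fixed, and $N\gg\lambda$. Integrate in $dt\,dr\,d\omega$. Apart from derivatives of the cutoffs, the left side gives
\begin{multline*}
\tfrac12f_r(\psi_t^2+\psi_r^2)-f_t\psi_t\psi_r+z(\psi_r^2-\psi_t^2)+\Big(\frac z{r^2}-\frac12\pa_r\frac f{r^2}\Big)|\nabla_\omega\psi|^2\\
+\Big(\frac{bz}{r^2}-\frac14\pa_r\frac{bf}{r^2}\Big)\psi^4+\tfrac12(z_{tt}-z_{rr})\psi^2 .
\end{multline*}
Since $r^2+r|t-t_0|\le\frac54W^2$, we have $f_r-|f_t|\ge\frac18r\Theta\log r$. The coefficient of $|\nabla_\omega\psi|^2$ is $\frac12\Theta/r+\frac34r\Theta W^{-2}\log r$. The coefficient of $\psi^4$ is comparable to it, because $b_r=\mathcal O(r^{-2})$. So the terms other than the last are together bounded below by
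\begin{equation}\label{bulk}
c\,\frac\Theta r\Big(1+\frac{r^2\log r}{W^2}\Big)\mathfrak e,\qquad\mathfrak e=r^2\psi_t^2+r^2\psi_r^2+|\nabla_\omega\psi|^2+\psi^4 .
\end{equation}

There are four errors. In estimating them we use $\int\Theta\,dt\lesssim1$.
\begin{enumerate}
\item The last term is bounded by $Cr\Theta W^{-2}\psi^2\le\epsilon\Theta r^{-1}\psi^4+C_\epsilon\Theta r^3W^{-4}$. The integral of $\Theta r^3W^{-4}$ is $\mathcal O(1)$.
\item After integration by parts, the right side of \eqref{flatpert} contributes $\mathcal O(\Theta r^{-2}\log r)(1+\mathfrak e)$. This is absorbed, up to $\mathcal O(1)$.
\item The cutoff at $r\simeq R_1$ contributes $\mathcal O(1)$, by the uniform local energy bound.
\item The cutoff at $W\simeq N$ contributes $\mathcal O(N^{-1}\Theta\log N)(1+\mathfrak e)$. By \eqref{avg} and invariance, its integral has expectation $\mathcal O_\lambda(N^{-1/4}\log N)$. It therefore tends to zero almost surely along a sequence $N\to\infty$.
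\end{enumerate}
Hence the integral of \eqref{bulk} is almost surely bounded by a deterministic constant, for all rational $t_0$ and $\lambda$. In particular,
\[
\lambda^{-2}\int_{|t-t_0|\le\lambda}\int_{\lambda/10\le r\le10\lambda}\mathfrak e\,dr\,d\omega\,dt\lesssim\frac1{\log\lambda}.
\]
The corresponding average of $\psi^2$ is $\mathcal O((\log\lambda)^{-1/2})$. The energy inequality in truncated cones now gives, for every $t$,
\[
\lambda\int_{\lambda\le r\le3\lambda}\big(|\pa\phi|^2+\phi^4\big)dx\lesssim(\log\lambda)^{-1/2}.
\]
Sobolev embedding finishes the proof.
\end{proof}

\subsection{Unique continuation from infinity}
Let $A=(\Delta_\omega+\frac14)^{1/2}$. Its spectrum is $\{\frac12,\frac32,\dots\}$, and
\[
L:=r^{5/2}\Box r^{-1/2}=\cT^2-\pa_s^2+A^2+r^{-1}\mathcal R .
\]
We consider random functions $y$ whose dependence on $\phi$ commutes with time translation. For these, set
\[
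\|y\|^2=\EE\int_0^1\iint y^2\,ds\,d\omega\,dt,\qquad|y|_1^2=(\cT y)^2+y_s^2+|\nabla_\omega y|^2+y^2,\qquad\|y\|_1=\big\||y|_1\big\|.
\]
By invariance, integration by parts in $t$ produces no boundary terms.

\begin{lemma}\label{lem:carl}
Suppose that $e^\varphi|y|_1$ and $e^\varphi Ly$ have finite norm, where $\varphi=\varphi(s)$.
\begin{enumerate}
\item Let $\varphi=\varphi_k:=k(s+2e^{-s/2})$ with $k\ge1$ an integer. There are $s_0$ and $C$, independent of $k$, such that $\|e^\varphi y\|_1\le C\|e^\varphi Ly\|$ if $y$ is supported in $s\ge s_0$.
\item Let $\varphi'\ge\frac38$, and let $\varphi',\varphi'',\varphi'''$ be bounded by $M$. There are $s_M$ and $C_M$ such that $\|e^\varphi y\|_1\le C_M(\|e^\varphi Ly\|+\|e^\varphi y\|)$ if $y$ is supported in $s\ge s_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By cutting off in $s$ and mollifying in $t$, we may assume that $y$ has bounded support in $s$ and is of class $H^2$. Put $w=e^\varphi y$ and $F=e^\varphi Ly$. Let $V$ be the first-order part of $-\frac12[L,s]$. It is a vector field with $Vw=w_s+\mathcal O(r^{-1})|w|_1$, and
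\[
F=Lw+2\varphi'Vw-(\varphi'^2-\varphi'')(1+\mathcal O(r^{-1}))w+\mathcal O(r^{-1})\varphi'w .
\]
Pair this with $Vw$, using $\langle\cT^2w,w_s\rangle=\|\cT w\|^2$. The result is
\begin{equation}\label{pair}
\langle F,Vw\rangle=\|\cT w\|^2+2\langle\varphi'Vw,Vw\rangle+\big\langle(\varphi'\varphi''-\tfrac12\varphi''')w,w\big\rangle+\mathcal O(\mathrm{Err}).
\end{equation}
Here $\mathrm{Err}=\|r^{-1/2}|w|_1\|^2+k^2\|r^{-1/2}w\|^2$, with $k$ replaced by $M$ in case (2). In that case \eqref{pair} controls $\cT w$ and $w_s$, and pairing $F$ with $w$ controls $Aw$. This proves (2).

In case (1), $\varphi'=k(1-r^{-1/2})$, $\varphi''=\frac k2r^{-1/2}$ and $\varphi'''<0$. So \eqref{pair} gives
\[
Q_1:=\|\cT w\|^2+\|w_s\|^2+k^2\|r^{-1/4}w\|^2\lesssim k^{-1}\|F\|^2+\mathrm{Err}.
\]
Next pair $F$ with $\operatorname{sgn}(A-k)w$, and integrate the term $2\varphi'w_s$ by parts. Since $\varphi'^2=k^2+\mathcal O(k^2r^{-1/2})$, we obtain
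\[
Q_2:=\big\langle|A^2-k^2|w,w\big\rangle\lesssim\|F\|\|w\|+Q_1+\mathrm{Err}.
\]
We have $|A^2-k^2|\ge k/2$ and $A^2\le|A^2-k^2|+k^2$. Consequently $k\|w\|^2\lesssim Q_2$ and $\mathrm{Err}\lesssim e^{-s_0/2}(Q_1+Q_2)$. For large $s_0$ it follows that $Q_1+Q_2\lesssim k^{-1}\|F\|^2$. Finally, $\|w\|_1^2\lesssim k(Q_1+Q_2)$.
\end{proof}

\begin{proposition}\label{prop:static}
There is $R_2$ such that, almost surely, $\pa_t\phi=0$ for $r\ge R_2$.
\end{proposition}

\begin{proof}
Put $Y=r^{1/2}\phi$ and $y_h=D_hY$ for $h>0$. Then $Ly_h=\mathcal V_hy_h$, where $\mathcal V_h$ is quadratic in $\psi$ and its translate. By Lemma~\ref{lem:small} and Sobolev embedding,
\begin{equation}\label{Vsmall}
\|\mathcal V_hw\|\le o(1)\|w\|_1\qquad\text{for $w$ supported in $s\ge s_1$, as }s_1\to\infty,
\end{equation}
uniformly in $h$. We claim that $\|r^kY_t\|<\infty$ near infinity for all $k\ge1$. The case $k=1$ follows from \eqref{avg}, which also gives $\|r^{3/8}|y_h|_1\|<\infty$.

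Assume the claim for $k$. Then $\|r^ky_h\|\le h\|r^kY_t\|<\infty$. Apply Lemma~\ref{lem:carl}(2) to a cutoff of $y_h$ to large $s$, and absorb the potential by \eqref{Vsmall}. Use a weight $\varphi\le ks$ that equals $ks$ for $s\le s_2$ and has slope $\frac38$ for $s\ge s_2+1$. Letting $s_2\to\infty$, we find that $\|r^k|y_h|_1\|<\infty$.

We may therefore apply Lemma~\ref{lem:carl}(1) to $\chi y_h$, where $\chi$ rises from $0$ to $1$ on $[s_1,s_1+1]$. Fix $s_1$ so that the potential is absorbed; this choice does not depend on $k$ or $h$. The commutator with $\chi$ is bounded by the local energy. Hence
\begin{equation}\label{unif}
\|e^{\varphi_k}\chi y_h\|_1\le Ce^{\varphi_k(s_1+1)},\qquad\text{with $C$ independent of $k$ and $h$}.
\end{equation}
In particular, $\|r^{k+1}\chi\,\pa_ty_h\|$ is bounded uniformly in $h$. As $H\to\infty$,
\[
\frac1H\int_0^H\pa_ty_h\,dh=Y_t-\frac{y_H}H\longrightarrow Y_t
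\]
locally in $s$. Fatou's lemma gives the claim for $k+1$.

Thus \eqref{unif} holds for all $k$. Since $\varphi_k=k\varphi_1$ and $\varphi_1$ is increasing, letting $k\to\infty$ shows that $y_h=0$ for $s>s_1+1$.
\end{proof}

\subsection{Unique continuation through the trapped region}
We return to the coordinates $(u,x)$ and take $K\supset\{r\le R_2+1\}$. Let $w=\sum w_\lambda$ be the dyadic decomposition in time frequency, with $w_1$ the low-frequency part.

\begin{lemma}\label{lem:obs}
Let $w\in L^\infty(\R;L^2)$ be supported in $\R\times K$. Then
\[
\sup_u\|(w_\lambda,\pa_uw_\lambda)\|_{H^1\times L^2}\lesssim\lambda^{1-\theta}\|\Box w\|_{\ell^\infty L^1L^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{split} it suffices to prove this with $f=\|\Box w\|_{L^\infty L^2}$ on the right. Let $M$ be the left side, which is finite by ellipticity. For $y$ supported in a fixed ball and real $\sigma$, \eqref{R} and ellipticity give
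\[
\|y\|_{H^1}+|\sigma|\|y\|_{L^2}\lesssim\langle\sigma\rangle^{1-\theta}\|\hB(\sigma)y\|_{L^2}.
\]
Let $\vartheta$ be a Schwartz function with compactly supported Fourier transform and $\vartheta\ge1$ on $[-1,1]$. For $T\ge1$, Plancherel's theorem yields
\[
\big\|\vartheta((u-u_0)/T)\,w_\lambda\big\|_{H^1(\R^4)}\lesssim\lambda^{1-\theta}\big(T^{1/2}f+T^{-1/2}M\big).
\]
The energy norm of $w_\lambda$ varies by $\mathcal O(Tf)$ on $|u-u_0|\le T$. Taking the supremum over $u_0$, we get $M\lesssim Tf+\lambda^{1-\theta}(f+M/T)$. Choose $T$ to be a large multiple of $\lambda^{1-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liou}]
By Proposition~\ref{prop:static}, it suffices to show that an element $\phi\in\mathcal H$ with $\phi_u=0$ for $r\ge R_2$ is zero.

\emph{Step 1: smoothness in time.} Write
\[
\|w\|_{(0)}=\|w\|_{L^\infty L^{q_0}(K)},\qquad\|w\|_{(1)}=\|w\|_{\ell^\infty L^2L^{q_1}(K)},\qquad\|F\|_*=\|F\|_{\ell^\infty L^1L^2}.
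\]
For $w$ supported in $\R\times K$ we have
\begin{equation}\label{two-est}
\|w_{>\lambda}\|_{(0)}\lesssim\lambda^{-\theta/2}\|\Box w\|_*,\qquad\|w\|_{(1)}+\|w\|_{L^\infty H^1}\lesssim\|w_u\|_{(0)}+\|w\|_{(0)}+\|\Box w\|_* .
\end{equation}
The first bound follows from Lemma~\ref{lem:obs} by interpolation. For the second, pair $\Box w$ with a time cutoff of $w$ to bound $\nabla_xw$ in $\ell^\infty L^2L^2$. Then use the energy and Strichartz estimates.

Suppose that $\|\pa_u^i\phi\|_{(0)}<\infty$ for $i\le j$, and that $\|\pa_u^i\phi\|_{(1)}<\infty$ for $i\le\max(j-1,0)$. This is true for $j=0$. For $w=D_h\pa_u^j\phi$ and $0<h<1$ we claim that
\begin{equation}\label{dq}
\|\Box w\|_*\le C_j\big(\|w\|_{(0)}+h\big).
\end{equation}
Expand $D_h\pa_u^j(\phi^3)$ by the Leibniz rule. Put the factor carrying $D_h$ in the norm $(0)$ and the others in the norm $(1)$. This handles every term except those of type $\phi\,(D_h\phi)\,\pa_u^j\phi$ with $j\ge1$. In those, put $\pa_u^j\phi$ in the norm $(0)$. By \eqref{two-est}, $\|D_h\phi\|_{(1)}\lesssim\|D_h\phi_u\|_{(0)}+h$. This equals $\|w\|_{(0)}+h$ if $j=1$, and is $\mathcal O(h)$ if $j\ge2$. So \eqref{dq} holds.

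Also $\|w_{\le\lambda}\|_{(0)}\le C_j\lambda h$. For large $\lambda$, \eqref{two-est} and \eqref{dq} therefore give $\|w\|_{(0)}\le C_jh$. Hence $\|\pa_u^{j+1}\phi\|_{(0)}<\infty$, and then $\|\pa_u^j\phi\|_{(1)}<\infty$. By induction and elliptic regularity, every $\pa_u^j\phi$ lies in $L^\infty H^2(K)$.

\emph{Step 2: analyticity in time.} The norm $\|w\|_{\mathfrak A}=\sum_{|\alpha|\le2}\|\pa_{u,x}^\alpha w\|_{L^\infty L^2(K)}$ is an algebra norm, up to a constant. For $w$ supported in $\R\times K$, apply Lemma~\ref{lem:obs} to $\pa_u^2w$ and use ellipticity. This gives $\|w_{>\lambda}\|_{\mathfrak A}\lesssim\lambda^{-\theta}\|\Box w\|_{\mathfrak A}$.

Put $\mu_j=\|\pa_u^j\phi\|_{\mathfrak A}/j!$. Splitting $\pa_u^j\phi$ at frequency $\lambda$, we find for $j\ge1$ that
\[
\mu_j\le C\lambda^{-\theta}\sum_{j_1+j_2+j_3=j}\mu_{j_1}\mu_{j_2}\mu_{j_3}+C\lambda\mu_{j-1},
\]
with $C$ independent of $j$. The partial sums $M_N(\tau)=\sum_{j\le N}\mu_j\tau^j$, $\tau\ge0$, therefore satisfy
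\[
M_N\le\mu_0+C\lambda^{-\theta}M_N^3+C\lambda\tau M_N .
\]
Fix $\lambda$ large. By continuity in $\tau$, we have $M_N(\tau)\le2\mu_0+1$ on an interval $[0,\tau_0]$ independent of $N$. Thus $\phi$ extends holomorphically in $u$ to a strip, with values in $H^2(K)$. Elliptic regularity makes the extension smooth in $x$.

\emph{Step 3: conclusion.} We use the theorem of Tataru, Robbiano--Zuily and H\"ormander \cite{Tat,RZ,Hor}, in the form discussed in \cite[Section 1.2]{LL}. It applies to second-order operators whose coefficients are smooth and analytic in $u$, and whose principal symbol is real and definite on $\{\xi_u=0\}$. For such operators, local unique continuation holds across every noncharacteristic hypersurface.

The operator $\Box+3b\phi^2$ is of this kind, and it annihilates $\phi_u$. The cylinders $r=\mathrm{const}>0$ are noncharacteristic. By analyticity, the support of $\phi_u$ is invariant under time translation. Continuing inward from $r=R_2$, we conclude that $\phi_u=0$ everywhere.

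So $\hB(0)\phi+b\phi^3=0$, and $\phi$ has finite energy. Multiplying by $\phi$ and integrating gives $\phi=0$.
\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{thm:large}(2)}
Now $\phi$ is again the original solution. Let $R'\gg R$ and $K=\{r\le2R'\}$. Let $\chi$ be a cutoff at scale $R'$, supported in $K$ and equal to $1$ for $r\le R'$.

\emph{Step 1: an estimate while $\phi$ is locally small.} Suppose that $\nu_\phi\le\eta$ on $I=[u_1,u_2]$, and let $\gamma\in\{\frac34,\frac74\}$. The function $w=\zeta(u-u_1)\chi\phi$ solves
\[
\Box w=a\phi^2w+F_{\rm in}+F_{\rm out},\qquad F_{\rm in}=[\Box,\zeta(u-u_1)]\chi\phi,\qquad F_{\rm out}=\zeta(u-u_1)[\Box,\chi]\phi .
\]
The energy bound and \eqref{flux} give
\[
\|F_{\rm in}\|_\sN\le C_{R'},\qquad\|r^{5/8}F_{\rm out}\|_{L^2}^2\le C_{R'}+C(R')^{1/4-\gamma}B_\gamma^2 .
\]
For small $\eta$, Lemma~\ref{lem:loc} and \eqref{holder} yield $\|w\|_\sU\le C_{R'}(1+\|r^{5/8}F_{\rm out}\|_{L^2})$. Using \eqref{L2} on the smaller ball $r\le2R$, we also get
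\[
\|w\|_{L^2(r\le2R)}\le C_{R'}\big(1+\eta^2\|w\|_\sU\big)+C\|r^{5/8}F_{\rm out}\|_{L^2},
\]
where $C$ does not depend on $R'$. Insert this into \eqref{rp}. Choosing first $R'$ large and then $\eta$ small, we obtain
\begin{equation}\label{base}
\sup_IE_\gamma+B_\gamma^2+\|\chi\phi\|_\sU^2\lesssim1+E_\gamma(u_1),
\end{equation}
uniformly in $I$.

\emph{Step 2: $\nu_\phi(u)\to0$.} Suppose not. After decreasing $\eta$, we have $\limsup\nu_\phi>\eta$. By Theorem~\ref{thm:liou}, for each $n$ the set of $u$ such that $\nu_\phi<\eta$ on $[u,u+n]$ has density one. By \eqref{avg0}, $E_{3/4}$ is bounded on average. So there are $u_n\to\infty$ with $E_{3/4}(u_n)\le C$ and $\nu_\phi<\eta$ on $[u_n,u_n+n]$.

Let $u_n'$ be the first later time at which $\nu_\phi=\eta$, and let $\phi_\infty\in\mathcal H$ be a limit point of $\phi(\cdot+u_n')$. Then $\nu_{\phi_\infty}(0)=\eta$, and $\nu_{\phi_\infty}\le\eta$ on $(-\infty,0]$. By \eqref{base}, both $B_{3/4}[\phi_\infty]$ and $\|\chi\phi_\infty\|_\sU$ are finite on $(-\infty,0]$.

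On that half-line, $w=\chi\phi_\infty$ solves $\Box w=F_0+F_1$, where
\[
F_0=a\chi\phi_\infty^3\in\sN,\qquad F_1=[\Box,\chi]\phi_\infty\in L^2 .
\]
We have $w=G(F_0+F_1)$. To see this, cut $w$ off in the distant past over a time of length $T$. The commutator is $\mathcal O(T^{-1/2})$ in $L^2$, so \eqref{L1} lets us pass to the limit.

Now $D_hF_0$ is $D_hw$ times a quadratic expression in $\phi_\infty$ and its translate. Therefore
\begin{equation}\label{absorb}
\|D_hw\|_\sU\le C\eta^2\|D_hw\|_\sU+\|D_hGF_1\|_\sU .
\end{equation}
For small $\eta$, \eqref{L2} gives $[w]_\sU<\infty$, and hence $[F_0]_\sN<\infty$. So the norm of $F_0+F_1$ in $\sY((-\infty,u])$ tends to zero as $u\to-\infty$. By Proposition~\ref{prop:XY}, the energy of $w$ tends to zero as well.

The causal past of a compact set meets the slice at time $u$ within $r\le|u|+C$. The energy of $\phi_\infty$ in $R\le r\le|u|+C$ is at most $C|u|^{1/4}$ times the $u$-integrand of $B_{3/4}^2$. It therefore tends to zero along a sequence $u\to-\infty$. The energy inequality now forces $\phi_\infty=0$, contrary to $\nu_{\phi_\infty}(0)=\eta$.

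\emph{Step 3: conclusion.} By Step 2, \eqref{base} holds with $\gamma=\frac74$ on $[u_1,\infty)$ for some $u_1$. The argument of \eqref{absorb} applies to $w=\zeta(u-u_1)\chi\phi$. The additional terms are smooth and compactly supported, and contribute $\mathcal O(h)$. Thus $[\chi\phi]_\sU<\infty$. The hypotheses of Proposition~\ref{prop:con} now hold with the ball $\{r\le R'\}$, and \eqref{D} follows.\qed

\section{Genericity of the leading coefficient}\label{sec:gen}

We prove Theorem~\ref{thm:large}(3). Fix a solution $\phi$. By Proposition~\ref{prop:con} and \eqref{D}, it lies in $\sX_{12}$, and its norm in $\sB_{12}([u_1,\infty))$ tends to zero as $u_1\to\infty$.

Let $\phi+w$ be the solution with nearby data, which we allow to be complex. Then
\[
\Box w=a(3\phi^2w+3\phi w^2+w^3).
\]
Choose $u_1$ large, and use continuous dependence on $[0,u_1]$. On $(-\infty,T]$, Proposition~\ref{prop:XY} and Lemma~\ref{lem:tri} give
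\[
\|w\|_{\sX_{12}}\le o(1)+\tfrac12\|w\|_{\sX_{12}}+C\|w\|_{\sX_{12}}^2+C\|w\|_{\sX_{12}}^3 .
\]
Here $o(1)$ tends to zero with the perturbation in $(\rho\,\CI(X))^2$. The energy and \eqref{point} bound $\jr w$ in $L^6(X)$. So a continuity argument shows that $w$ is global and that $\|w\|_{\sX_{12}}=o(1)$.

By \eqref{point}, the integrand in \eqref{c0} is $\mathcal O(\ju^{-9/8})$, uniformly for data near the given ones. On bounded time intervals it depends continuously on the data, and holomorphically along complex lines. Hence $c_0$ is continuous, and it is analytic on every real affine line.

It remains to find one compactly supported datum with $c_0\ne0$. Indeed, $c_0$ then has only isolated zeros on the line joining that datum to any other, which gives density.

For $f\in\mathcal C_c^\infty(\R^4)$, let $R_f$ be the radiation field of $Gf$. Suppose that $f$ is supported in $u>0$. Then $Gf-G^*f$ is a linear solution with compactly supported data at $u=0$, and its radiation field is $R_f$. The nonlinear solution with $\epsilon$ times these data differs from $\epsilon(Gf-G^*f)$ by $\mathcal O(\epsilon^3)$ in $\sX_{12}$. Its coefficient is therefore
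\[
c_0=\frac{\epsilon^3}{4\pi}\mathcal Q(f,f,f)+\mathcal O(\epsilon^5),\qquad\mathcal Q(f_1,f_2,f_3)=\int_\R\int_{\Sp}a_0R_{f_1}R_{f_2}R_{f_3}\,d\omega\,du .
\]
By polarization and translation invariance, it suffices to show that $\mathcal Q\not\equiv0$.

Take $f\ge0$ with $f\not\equiv0$. Section~\ref{sec:asy}, applied with $a=0$, gives $\jr Gf\in\cS^{2-,3-}$. So $w_0=\int Gf\,du$ lies in $\A^1(X)$ and solves $\hB(0)w_0=\int f\,du\ge0$. The strong maximum principle gives $w_0>0$. For large $r$, the function $r^{-1}+r^{-3/2}$ is a subsolution, so comparison gives $rw_0\ge c>0$ there. Thus $\int R_f(u,\omega)\,du\ge c$ for every $\omega$.

Let $f_T$ be the time translate of $f$ by $T$. By Fubini's theorem,
\[
\int_\R\mathcal Q(f_T,f_T,f)\,dT=\int_{\Sp}a_0(\omega)\Big(\int R_f^2\,du\Big)\Big(\int R_f\,du\Big)d\omega<0 .
\]
Hence $\mathcal Q\not\equiv0$, and the proof is complete.\qed

\end{document}
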